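\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathcal]{euscript}

\newcommand\Set{\operatorname{\bf Set}}
\newcommand\Met{\operatorname{\bf Met}}
\newcommand\CMet{\operatorname{\bf CMet}}
\newcommand\Mon{\operatorname{\bf Mon}}
\newcommand\Mod{\operatorname{\bf Mod}}
\newcommand\CMod{\operatorname{\bf CMod}}
\newcommand\id{\operatorname{id}}
\DeclareMathOperator*{\colim}{colim}
\newcommand\ck{\mathcal{K}}
\newcommand\ce{\mathcal{E}}
\newcommand\cm{\mathcal{M}}
\newcommand\cf{\mathcal{F}}
\newcommand\cu{\mathcal{U}}
\newcommand\cv{\mathcal{V}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\var{\varepsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{metr}[theorem]{Metrization Theorem}
\theoremstyle{definition}
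\newtheorem{defi}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{exs}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Quasivarieties of metric structures]{Which Ordinary Categories are Quasivarieties of Metric Structures?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek characterized varieties of quantitative algebras among the categories whose hom-sets come equipped with a metric. We show that a metric can instead be constructed from the ordinary category. If directed colimits distribute over products, and directed colimits of split equalizers are equalizers, then every hom-set carries a canonical complete uniformity. A suitable generator turns it into a natural real-valued metric. This yields Lawvere-type characterizations, mentioning neither an enrichment nor real numbers, of the continuous quasivarieties of metric structures, of their complete counterparts, and of those with nonexpanding operations. We also characterize the classes of complete structures closed under limits and directed colimits, such as Banach spaces, and the infinitary varieties which are continuous quasivarieties of complete metric algebras, such as $C^*$-algebras.
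\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The quantitative algebras of Mardare, Panangaden and Plotkin \cite{MPP16,MPP17} are metric spaces with nonexpanding operations. Ad\'amek \cite{A} proved an analogue of Lawvere's theorem \cite{L} for their varieties: these are the metric-enriched categories having reflexive coequalizers, effective subcongruences and a subvarietal generator. In that theorem the metric is a part of the data. Moreover, much of metric algebra lies outside its scope: axioms with premises (used for the Kantorovich metric), complete algebras, and operations such as the addition of real numbers, which are not nonexpanding.

In this paper we characterize, as \emph{ordinary} categories, the classes in which all three features are allowed. They are the \emph{continuous quasivarieties}, the metric counterpart of universal Horn classes. Their objects are metric spaces with uniformly continuous operations and real-valued predicates, as in continuous logic \cite{BBHU}, and they are presented by implications. The hypotheses of our characterization do not mention real numbers. The metric is a part of the conclusion.

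Two exactness conditions are behind this:
\begin{enumerate}
\item[(D)] directed colimits distribute over products;
\item[(S)] directed colimits of split equalizers are equalizers.
\end{enumerate}
Declare two nets of morphisms from $X$ to $A$ to approach each other if they induce the same morphism into the reduced power of $A$. In Section \ref{sec3} we prove that, under (D) and (S), this defines a complete Hausdorff uniformity on every hom-set, the \emph{canonical uniformity}. Thus it makes sense to ask whether a hom-functor takes a given morphism to a map with dense image.

A \emph{metrizing generator} is a countably presentable $\ce$-generator $G$ for a proper factorization system $(\ce,\cm)$ with $\cm$ closed under directed colimits. By (D), the $\ce$-quotients of an object form a continuous lattice, and real numbers enter through Urysohn's lemma for such lattices. In Section \ref{sec4} we use this to construct a metric on the hom-sets $\ck(G,A)$ which makes all morphisms nonexpanding and is the supremum metric on products.

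Our main result is Theorem \ref{T:main}. Up to equivalence, \emph{the continuous quasivarieties of complete metric structures are precisely the locally presentable categories satisfying {\rm(D)} and {\rm(S)} and having a metrizing generator whose hom-functor takes $\ce$ to maps with dense image.} Without completeness, (S) is dropped and the generator is abstractly finite and projective, as in Lawvere's theorem. A third variant covers Banach spaces and Banach algebras. We also determine when the operations can be chosen nonexpanding (Theorem \ref{T:nonexp}). We do not single out the presentations without premises. Predicates other than the metric cannot be avoided in general, but they can for categories monadic over $\Set$: Theorem \ref{T:var} says which infinitary varieties are continuous quasivarieties of complete metric algebras.

The canonical uniformity is also a tool for proving that categories are not equivalent. For example, monoids in the monoidal category $\Met$ do not form a continuous quasivariety of quantitative algebras even up to an equivalence of ordinary categories (Example \ref{E:mon}). For varieties and enriched equivalences this was the application given in \cite{A}.

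\vspace{4mm}

\textbf{Related work}

Quasivarieties of metric algebras were described by closure properties by Weaver \cite{W}; see also \cite{MPP17}, Hino \cite{H}, and the preservation theorem of Goldbring and Keisler \cite{GK}. These results concern classes in a given metric signature. Likewise, the metric is given in the categorical logic of Albert and Hart \cite{AH}, in the approximate smallness notions of \cite{AR2}, and in the metric examples of categorical reduced products in \cite{KT} and \cite{ST}.

Condition (D) is a form of Grothendieck's axiom AB6. Ad\'amek, Lawvere and Rosick\'y \cite{ALR} studied it together with the commutation of directed colimits with finite limits. That commutation implies (S), but it fails for metric spaces, complete or not. The idea of recovering syntax from ultraproducts goes back to Makkai \cite{M}. In model theory, metrics were constructed for theories lacking one by Ben Yaacov \cite{B} and Keisler \cite{K}. Those metrics are required to be definable, whereas ours has to respect all morphisms and all products.

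That finitary operations and one operation of countable arity generate the theory of commutative $C^*$-algebras is due to Isbell \cite{I}. Related results for particular categories are in \cite{PR}, \cite{MR}, \cite{HNN} and \cite{AMS}. Proposition \ref{P:lim} shows that this pattern is forced by monadicity.

\section{Continuous Quasivarieties}\label{sec2}

Here we fix the classes of structures to be characterized and collect routine facts about them.

\begin{assump}
A signature consists of sets of $n$-ary operation symbols and $n$-ary predicate symbols for $n\in\N$. Metrics may take the value $\infty$. Directed posets are nonempty, filters are proper, and $\sup\emptyset=0$. Categories are ordinary and locally small, and `countably presentable' means $\aleph_1$-presentable.
\end{assump}

\begin{defi}
A \emph{metric structure} is a metric space $A$ with maps $\sigma_A\colon A^n\to A$ and $p_A\colon A^n\to[0,\infty]$ for all $n$-ary operation symbols $\sigma$ and predicate symbols $p$. We count the metric $d$ among the predicates. A \emph{homomorphism} $h\colon A\to B$ preserves the operations and fulfils $p_B(ha)\le p_A(a)$ for all predicates $p$ and all tuples $a$. It is an \emph{embedding} if equality always holds. If $d$ is the only predicate, we speak about \emph{metric algebras}.
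\end{defi}

\begin{defi}\label{D:th}
(1) An \emph{atomic formula} is an expression $p(t_0,\dots,t_{n-1})$ where $p$ is a predicate and the $t_i$ are terms. An \emph{implication} has the form
$$
\alpha_1<\delta_1,\ \dots,\ \alpha_k<\delta_k\ \vdash\ \beta\le\var ,
$$
where $k\ge0$, the formulas $\alpha_i,\beta$ are atomic over a specified finite set of variables, and $\delta_i>0$, $\var\ge0$ are real numbers. A structure satisfies it if every valuation fulfilling the premises fulfils the conclusion.

(2) A \emph{theory} $T$ is a set of implications which contains, for suitable numbers $\delta>0$,
\begin{enumerate}
\item[(a)] for every operation symbol $\sigma$ and every $\var>0$ an implication
$$d(x_i,y_i)<\delta\ (i<n)\ \vdash\ d(\sigma(x),\sigma(y))\le\var;$$
\item[(b)] for every predicate symbol $p$ and all $0<r<s$ an implication
$$p(x)<r,\ d(x_i,y_i)<\delta\ (i<n)\ \vdash\ p(y)\le s.$$
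\end{enumerate}

(3) The category $\Mod T$ of all models of a theory is a \emph{continuous quasivariety of metric structures}. Its full subcategory $\CMod T$ of complete models is a \emph{continuous quasivariety of complete metric structures}. A \emph{continuous limit class} is a full subcategory of some $\CMod T$ closed under limits and directed colimits.
\end{defi}

Conditions (a) and (b) say that the operations and predicates are uniformly continuous, with moduli independent of the model. Here $[0,\infty]$ is regarded as a compact space.

\begin{exs}\label{E:basic}
(1) The empty theory yields the categories $\Met$ and $\CMet$. Every variety of quantitative algebras is a continuous quasivariety, since an operation is nonexpanding iff (a) holds with $\delta=\var$ for all $\var$. The interpolative barycentric algebras of \cite{MPP16} form one as well; their quantitative axioms are
$$
d(x,y)<\delta,\ d(x',y')<\delta'\ \vdash\ d(x+_cx',y+_cy')\le c\delta+(1-c)\delta'.
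$$

(2) The category $\Mon(\Met)$ is presented by the monoid laws and by $d(x,x')<\delta,\ d(y,y')<\delta'\vdash d(xy,x'y')\le\delta+\delta'$.

(3) The implications $p(x)<\delta\vdash p(x)\le0$, for all $\delta$, make $p$ two-valued. Thus classical and ordered varieties are included.

(4) Banach spaces and linear contractions form a continuous limit class. We represent a space by its closed unit ball, with the absolutely convex combinations as operations. Closure under directed colimits follows from the next lemma. Banach algebras and $C^*$-algebras are treated in the same way.
\end{exs}

\begin{lemma}\label{L:col}
Let $A_i$ be a directed diagram in $\Mod T$ (in $\CMod T$) with connecting morphisms $a_{ij}$. A cocone $c_i\colon A_i\to C$ is a colimit iff
\begin{enumerate}
\item[(C1)] the union of the images of all $c_i$ is $C$ (is dense in $C$), and
\item[(C2)] $p(c_ix)=\inf_{j\ge i}p(a_{ij}x)$ for all predicates $p$ and tuples $x$ in $A_i$.
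\end{enumerate}
\end{lemma}

\begin{proof}
Form the colimit of the underlying algebras and define the predicates by (C2). Then $d$ is a pseudometric. The implications of $T$ hold, because finitely many strict inequalities valid in the colimit are valid at some stage. By (a) and (b), the operations and predicates pass to the metric reflection and extend to its completion. The implications remain valid there, since the valuations violating an implication form an open set. The resulting cocone clearly is a colimit, and it fulfils (C1) and (C2). For any other cocone with these properties the induced morphism is a surjective embedding, hence invertible.
\end{proof}

\begin{remark}\label{R:lp}
(1) Products in $\Mod T$ and $\CMod T$ are cartesian products, every predicate being the supremum of its values in the factors. Equalizers are substructures.

(2) Both categories are locally $\aleph_1$-presentable. Indeed, replace every predicate $p$ by the relations `$p\le r$' for rational $r\geq 0$. The axioms then become limit sentences with countably many premises, and \cite[Thm.~5.30]{AR} applies. Completeness is the sentence stating that whenever $d(x_k,x_{k+1})\le2^{-k-1}$ for all $k$, there is a unique $y$ with $d(x_k,y)\le2^{-k}$ for all $k$.

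(3) In an $\aleph_1$-directed colimit the infima in (C2) are attained, and every Cauchy sequence comes from a Cauchy sequence at one stage. So the underlying-set functor preserves these colimits. Hence it has a left adjoint $F$ \cite[Thm.~1.66]{AR}, and $F1$ is countably presentable.
\end{remark}

\section{Reduced Powers and the Canonical Uniformity}\label{sec3}

In this section $\ck$ is a complete and cocomplete category. No generator is needed.

Recall that morphisms $e\colon E\to A$ and $f,g\colon A\to B$ with $fe=ge$ form a \emph{split equalizer} if there exist $s\colon A\to E$ and $t\colon B\to A$ with $se=\id$, $tf=\id$ and $tg=es$.

\begin{defi}\label{D:cond}
We consider the following conditions on $\ck$.
\begin{enumerate}
\item[(D)] For every family of directed diagrams $(A_{kj})_{j\in I_k}$, $k\in\Lambda$, the canonical morphism
$$
\colim_{\varphi\in\prod_kI_k}\ \prod_kA_{k\varphi(k)}\longrightarrow\prod_k\colim_{j\in I_k}A_{kj}
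$$
is invertible.
\item[(S)] If $E_i\to A_i\rightrightarrows B_i$ are natural transformations of directed diagrams forming a split equalizer for each $i$, then their colimit is an equalizer.
\item[(S$_0$)] If a natural transformation of directed diagrams has split monic components, then its colimit is monic.
\end{enumerate}
The splittings are \emph{not} required to be natural in $i$.
\end{defi}

Condition (S) implies (S$_0$), since a split monomorphism forms a split equalizer with its cokernel pair.

\begin{prop}\label{P:nec}
The categories $\Mod T$ and $\CMod T$ satisfy {\rm(D)}. Their embeddings are closed under directed colimits, so they satisfy {\rm(S$_0$)}. Moreover, $\CMod T$ satisfies {\rm(S)}. All this is inherited by continuous limit classes.
\end{prop}

\begin{proof}
(1) For (D) we apply Lemma \ref{L:col} to the cocone formed by the products of the colimit maps. Condition (C1) is verified by choosing $\varphi(k)$ for each coordinate separately. Condition (C2) follows from the identity $\sup_k\inf_jr_{kj}=\inf_\varphi\sup_kr_{k\varphi(k)}$ in $[0,\infty]$.

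(2) By (C2), a directed colimit of embeddings preserves the predicates on the union of the images of the colimit maps. By continuity it preserves them everywhere. Every split monomorphism is an embedding.

(3) Let $e,f,g$ be the colimit in $\CMod T$ of split equalizers $e_i,f_i,g_i$ with splittings $s_i,t_i$. By (2), $e$ is an embedding, so its image is closed. Let $fa=ga$ and $\eta>0$. Choose $a_i\in A_i$ whose image in the colimit has distance less than $\eta$ from $a$. By (C2), its image $a_j$ at some later stage fulfils $d(f_ja_j,g_ja_j)<2\eta$. Applying $t_j$ we get $d(a_j,e_js_ja_j)<2\eta$. Thus $a$ has distance less than $3\eta$ from the image of $e$. Hence it lies in that image, and $e$ is the equalizer.
\end{proof}

\begin{nota}
For a filter $\cf$ on a set $I$ the \emph{reduced power} of an object $A$ is the directed colimit of projections
$$
A^{\cf}=\colim_{J\in\cf}A^J .
$$
A family $f=(f_i)_{i\in I}$ of morphisms from $X$ to $A$ yields the morphism
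$$
f_{\cf}\colon X\xrightarrow{\langle f_i\rangle}A^I\longrightarrow A^{\cf}.
$$
\end{nota}

\begin{lemma}\label{L:index}
Assume {\rm(S$_0$)}. Let $u\colon I'\to I$ be a map, $\cf'$ a filter on $I'$, and $\cf=\{J;\ u^{-1}J\in\cf'\}$ its image. For $I$-indexed families $f,g$ we have $f_\cf=g_\cf$ iff $(fu)_{\cf'}=(gu)_{\cf'}$.
\end{lemma}

\begin{proof}
The monotone map $J'\mapsto u[J']$ from $\cf'$ to $\cf$ is cofinal, so $A^\cf=\colim_{J'\in\cf'}A^{u[J']}$. The surjections $J'\to u[J']$ induce split monomorphisms $A^{u[J']}\to A^{J'}$, natural in $J'$. Their colimit is a monomorphism $m\colon A^\cf\to A^{\cf'}$, and $m\cdot f_\cf=(fu)_{\cf'}$ for every $f$.
\end{proof}

\begin{theorem}\label{T:unif}
Let $\ck$ satisfy {\rm(D)} and {\rm(S$_0$)}. Every hom-set $\ck(X,A)$ carries a unique uniformity such that, for all families $f,g$ and all filters $\cf$,
\begin{equation}\label{e:null}
f_\cf=g_\cf\quad\text{iff}\quad\{i;\ (f_i,g_i)\in V\}\in\cf\ \text{ for every entourage }V.
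\end{equation}
This uniformity is Hausdorff. If $\ck$ satisfies {\rm(S)}, it is complete.
\end{theorem}

We call it the \emph{canonical uniformity}.

\begin{proof}
Put $Y=\ck(X,A)$; we can assume $Y\neq\emptyset$. The projections $\pi_1,\pi_2\colon Y^2\to Y$ are families of morphisms indexed by $Y^2$. Call a filter $\Phi$ on $Y^2$ \emph{null} if $(\pi_1)_\Phi=(\pi_2)_\Phi$. A filter containing a null filter is null. By Lemma \ref{L:index}, $f_\cf=g_\cf$ holds iff the image of $\cf$ under $i\mapsto(f_i,g_i)$ is null.

(1) \emph{There is a least null filter.} The principal filter of the diagonal is null. Let $\Phi_k$ ($k\in\Lambda$) be all the null filters. On $\coprod_kY^2$ consider the filter $\Phi$ of all sets $\coprod_kJ_k$ with $J_k\in\Phi_k$. Condition (D) states that
$$
A^\Phi\cong\prod_kA^{\Phi_k}.
$$
Therefore the codiagonal $u\colon\coprod_kY^2\to Y^2$ fulfils $(\pi_1u)_\Phi=(\pi_2u)_\Phi$. The image of $\Phi$ under $u$ is $\cu=\bigcap_k\Phi_k$, which is thus null. Consequently \eqref{e:null} holds with $V$ ranging over $\cu$. Applied to $\pi_1,\pi_2$, it also shows that no other filter has this property.

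(2) \emph{$\cu$ is a Hausdorff uniformity.} Its members contain the diagonal by (1). It is symmetric, since the transpose of a null filter is null. The sets
$$\{(f,g,h);\ (f,g)\in V\text{ and }(g,h)\in V\}\qquad(V\in\cu)$$
generate a filter $\cf$ on $Y^3$, and \eqref{e:null} gives $(\pi_1)_\cf=(\pi_2)_\cf=(\pi_3)_\cf$. Applying \eqref{e:null} to $\pi_1,\pi_3$, we find for each $W\in\cu$ some $V\in\cu$ with $V\circ V\subseteq W$. Finally, \eqref{e:null} for a singleton index set says that $\bigcap\cu$ is the diagonal.

(3) \emph{Completeness.} Let $\cf$ be a Cauchy filter on $Y$. The filter $\cf^2$ generated by the sets $J\times J$ ($J\in\cf$) contains $\cu$, so it is null. For $J\in\cf$ the diagonal and the two projections of $J\times J$ yield
$$
A\longrightarrow A^J\rightrightarrows A^{J\times J},
$$
naturally in $J$. This is a split equalizer: choose $j\in J$, let $s$ be the $j$-th projection, and let $t$ be induced by $i\mapsto(i,j)$. By (S) we get an equalizer
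$$
A\longrightarrow A^\cf\rightrightarrows A^{\cf^2}.
$$
The identity family $\id\colon Y\to Y$ yields a morphism $\id_\cf\colon X\to A^\cf$ whose two composites into $A^{\cf^2}$ are $(\pi_1)_{\cf^2}=(\pi_2)_{\cf^2}$. Thus $\id_\cf$ factorizes through some $b\colon X\to A$. That is, $\id_\cf=b_\cf$ for the constant family $b$. By \eqref{e:null}, $\cf$ converges to $b$.
\end{proof}

\begin{corollary}\label{C:unif}
In categories satisfying {\rm(D)} and {\rm(S$_0$)} the following holds.

{\rm(1)} Composition with a fixed morphism, on either side, is uniformly continuous. Every functor between such categories which preserves products and directed colimits is uniformly continuous on hom-sets.

{\rm(2)} Given a collectively epic family $e_j\colon X_j\to X$, the uniformity of $\ck(X,A)$ is initial with respect to the maps $\ck(e_j,A)$.

{\rm(3)} In $\Mod T$, in $\CMod T$, and in continuous limit classes, the canonical uniformity is that of pointwise convergence. If $G$ is free on one generator, the uniformity of $\ck(G,A)\cong A$ is that of the metric of $A$.
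\end{corollary}

\begin{proof}
Items (1) and (2) follow immediately from \eqref{e:null}. For (3), Lemma \ref{L:col} gives $d(f_\cf(x),g_\cf(x))=\inf_{J\in\cf}\sup_{i\in J}d(f_i(x),g_i(x))$.
\end{proof}

Thus every equivalence of ordinary categories between varieties of quantitative algebras respects pointwise convergence of homomorphisms. We also see that $\Met$ does not satisfy (S), since it contains incomplete spaces.

\begin{example}
The category of $\omega$-cpos is not equivalent to a continuous quasivariety or limit class. Otherwise it would have canonical uniformities. The points $k\colon1\to\omega+1$, $k<\omega$, are collectively epic. Hence the characteristic maps $\chi_n\colon\omega+1\to2$ of the sets $\{k;\ k\ge n\}$ would converge to the constant map $0$. But $\chi_n(\omega)=1$ for all $n$, and $\ck(1,2)$ is Hausdorff. The same argument applies to $\sigma$-complete Boolean algebras, using the join of countably many free generators.
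\end{example}

\section{Metrizing Generators}\label{sec4}

We now pass from the uniformity to a metric, and represent the objects of the category as metric structures.

\begin{assump}
In this section $\ck$ is a locally presentable category satisfying (D). We write $X\cdot G$ for the copower of $G$ indexed by a set $X$, and $\iota_S\colon S\cdot G\to X\cdot G$ for the morphism given by a subset $S\subseteq X$.
\end{assump}

A factorization system $(\ce,\cm)$ is \emph{proper} if $\ce$ consists of epimorphisms and $\cm$ of monomorphisms. Then $\ce$ contains the regular epimorphisms and $\cm$ the regular monomorphisms.

\begin{defi}\label{D:gen}
A \emph{metrizing generator} is a countably presentable object $G$ together with a proper factorization system $(\ce,\cm)$ such that
\begin{enumerate}
\item $\cm$ is closed under directed colimits in the arrow category, and
\item the canonical morphism $\ck(G,A)\cdot G\to A$ lies in $\ce$ for every $A$.
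\end{enumerate}
Condition (1) implies (S$_0$), so the canonical uniformity is available. Put $U=\ck(G,-)$. We call $G$
\begin{itemize}
\item \emph{projective} if $Ue$ is surjective for all $e\in\ce$;
\item \emph{approximately projective} if $Ue$ has dense image for all $e\in\ce$;
\item \emph{abstractly finite} \cite{L} if every morphism $G\to X\cdot G$ factorizes through $\iota_S$ for some finite $S$;
\item \emph{approximately finite} if for every directed colimit $c_i\colon A_i\to C$ the union of the images of all $Uc_i$ is dense in $UC$.
\end{itemize}
\end{defi}

For the rest of this section we fix a metrizing generator $G$. We identify an $X$-tuple in $UA$ with a morphism $a\colon X\cdot G\to A$. Each $t\colon G\to X\cdot G$ defines an operation
$$
t_A\colon(UA)^X\to UA,\qquad t_A(a)=a\cdot t,
$$
natural in $A$.

\begin{nota}
Let $L(X)$ be the poset of $\ce$-quotients of an object $X$, where $e\le e'$ means that $e'$ factorizes through $e$. It is small by \cite[Thm.~1.58]{AR}. For $f\colon X\to A$ let $\ker f\in L(X)$ be the $\ce$-part of $f$. By diagonal fill-in, $e\le\ker f$ holds iff $f$ factorizes through $e$.
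\end{nota}

\begin{lemma}\label{L:ker}
The poset $L(X)$ is a complete lattice, and

{\rm(1)} $\ker(hf)\ge\ker f$, with equality for $h\in\cm$;

{\rm(2)} $\ker\langle f_i\rangle=\bigwedge_i\ker f_i$ for every family $f_i\colon X\to A_i$;

{\rm(3)} if $f_i\colon X\to A_i$ are compatible with the connecting morphisms of a directed diagram, the induced $f\colon X\to\colim A_i$ fulfils $\ker f=\bigvee_i\ker f_i$.
\end{lemma}

\begin{proof}
Item (1) is clear. A quotient $e$ lies below $\ker\langle f_i\rangle$ iff each $f_i$ factorizes through $e$. This proves (2) and the existence of all meets. For (3), factorize $f_i=m_ie_i$ through $Z_i$. Diagonal fill-in makes the objects $Z_i$ a directed diagram. The induced $e\colon X\to\colim Z_i$ is the cointersection of the $e_i$, so it lies in $\ce$ and is their join. We have $f=(\colim m_i)\cdot e$ with $\colim m_i\in\cm$.
\end{proof}

Recall that in a complete lattice $u\ll v$ means that every directed set with join above $v$ has a member above $u$. The lattice is \emph{continuous} if each $v$ is the join of all $u\ll v$. In that case $\ll$ interpolates: $u\ll v$ implies $u\ll w\ll v$ for some $w$ \cite[Thm.~I-1.9]{G}.

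\begin{prop}\label{P:cont}
The lattice $L(X)$ is continuous.
\end{prop}

\begin{proof}
Let $v\in L(X)$, and let $\{z_{kj};\ j\in I_k\}$, $k\in\Lambda$, be all the directed sets with join above $v$. For each $k$ the codomains of the $z_{kj}$ form a directed diagram. We get morphisms from $X$ into both sides of the isomorphism in (D), and they have the same kernel. By Lemma \ref{L:ker} this means
$$
\bigvee_\varphi\bigwedge_kz_{k\varphi(k)}=\bigwedge_k\bigvee_jz_{kj}=v .
$$
Each $\bigwedge_kz_{k\varphi(k)}$ is $\ll v$.
\end{proof}

\begin{defi}
An $n$-ary \emph{natural predicate} is a collection of maps $p\colon(UA)^n\to[0,1]$, $A\in\ck$, such that
\begin{enumerate}
\item[(P1)] $p(ha)\le p(a)$ for all morphisms $h$, with equality for $h\in\cm$;
\item[(P2)] $p(\langle a_i\rangle)=\sup_ip(a_i)$ for tuples in products;
\item[(P3)] $p$ satisfies (C2) of Lemma \ref{L:col} for all directed colimits of $\ck$.
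\end{enumerate}
\end{defi}

\begin{remark}\label{R:pred}
By (P1) the value $p(a)$ depends only on $\ker a\in L(n\cdot G)$, so the natural predicates form a set. They are closed under substitution of variables and of finitary operations $t_A$, under finite maxima, and under uniform limits. They are also closed under composition with continuous nondecreasing maps $\varphi\colon[0,1]\to[0,1]$ with $\varphi(0)=0$.
\end{remark}

The next lemma is the Urysohn construction for continuous lattices, cf.\ \cite[Section IV-3]{G}.

\begin{lemma}\label{L:ury}
For $u\ll v$ in $L(n\cdot G)$ there is a natural predicate $p$ such that $v\le\ker a$ implies $p(a)=0$, and $p(a)<1$ implies $u\le\ker a$.

Consequently, if $p(b)\le p(a)$ for all natural predicates $p$, then $\ker a\le\ker b$.
\end{lemma}

\begin{proof}
By interpolation choose $w_r$ for the dyadic numbers $r\in[0,1]$ so that $w_0=v$, $w_1=u$, and $w_s\ll w_r$ whenever $r<s$. Put
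$$
p(a)=\inf\big(\{r;\ w_r\le\ker a\}\cup\{1\}\big).
$$
Then $p(a)<r$ implies $w_r\ll\ker a$, and $w_r\le\ker a$ implies $p(a)\le r$. This gives the two required properties. Lemma \ref{L:ker}(1) gives (P1), and hence one inequality in each of (P2) and (P3).

If $\sup_ip(a_i)<r$, then $w_r\le\bigwedge_i\ker a_i$, so $p(\langle a_i\rangle)\le r$. This proves (P2). Let compatible tuples $a_j$ have the image $a$ in a directed colimit, and let $p(a)<r$. Then $w_r\ll\bigvee_j\ker a_j$, so $p(a_j)\le r$ for some $j$. This proves (P3).

For the last statement take $v=\ker a$. We get $u\le\ker b$ for all $u\ll v$, and Proposition \ref{P:cont} applies.
\end{proof}

\begin{lemma}\label{L:rho}
There is a symmetric binary natural predicate $\varrho$ such that $\varrho(a,b)=0$ iff $a=b$.
\end{lemma}

\begin{proof}
The codiagonal $\nabla\colon2\cdot G\to G$ lies in $L(2\cdot G)$, and $a=b$ holds iff $\nabla\le\ker(a,b)$. The joins of the countable subsets of $\{u;\ u\ll\nabla\}$ form an $\aleph_1$-directed set with join $\nabla$. By Lemma \ref{L:ker}(3), the two injections $G\to2\cdot G$ are merged in the colimit of the codomains. Since $G$ is countably presentable, they are merged at some stage. Thus $\nabla=\bigvee_{k\in\N}u_k$ with $u_k\ll\nabla$.

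Let $p_k$ be given by Lemma \ref{L:ury} for $u_k\ll\nabla$. Then $q=\sup_k2^{-k}p_k$ is a natural predicate vanishing precisely on the diagonal. Put $\varrho(a,b)=\max\{q(a,b),q(b,a)\}$.
\end{proof}

\begin{lemma}\label{L:uc}
Let $\varrho$ be any predicate as in Lemma \ref{L:rho}, let $p$ be a natural predicate, and let $\eta>0$. There is $\delta>0$ such that in every object
$$
\max_i\varrho(a_i,b_i)\le\delta\quad\text{implies}\quad|p(a)-p(b)|\le\eta .
$$
For every $\sigma\colon G\to n\cdot G$ the same holds with the conclusion $\varrho(\sigma_A(a),\sigma_A(b))\le\eta$.
\end{lemma}

\begin{proof}
Otherwise there are tuples $a^k,b^k$ in objects $A_k$ ($k\in\N$) with $\varrho(a^k_i,b^k_i)\to0$ and $|p(a^k)-p(b^k)|>\eta$. Passing to a subsequence, we can assume that $p(a^k)$ and $p(b^k)$ converge. Let $a$ and $b$ be the images of $\langle a^k\rangle$ and $\langle b^k\rangle$ in $\colim_m\prod_{k\ge m}A_k$. By (P2) and (P3), natural predicates are computed there as upper limits. So $\varrho(a_i,b_i)=0$ for all $i$, that is, $a=b$. But $p(a)=\lim p(a^k)\ne\lim p(b^k)=p(b)$, a contradiction.

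For $\sigma$, apply this to the predicate $\varrho(\sigma(x),\sigma(y))$ and the tuples $(a,a)$ and $(a,b)$.
\end{proof}

The predicate $\varrho$ need not satisfy the triangle inequality. The usual remedies, an infimum over chains or a supremum over test points, depend on the ambient object and need not preserve (P1). We rescale $\varrho$ instead.

\begin{metr}\label{T:metric}
There is a natural predicate $d$ which is a metric on every set $UA$ and induces its canonical uniformity. It can be chosen so that countably many given operations $\sigma_j\colon G\to n_j\cdot G$ $(j\geq 1)$ are Lipschitz maps, with constants independent of $A$.
\end{metr}

\begin{proof}
(1) For $s\ge0$ put, with suprema taken over all objects,
\begin{align*}
\omega(s)&=\sup\{|\varrho(a,b)-\varrho(a,c)|;\ \varrho(b,c)\le s\},\\
\omega_0(s)&=s+\omega(s),\\
\omega_j(s)&=\sup\{\varrho(\sigma_j(a),\sigma_j(b));\ \max_i\varrho(a_i,b_i)\le s\}\qquad(j\ge1).
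\end{align*}
These functions are nondecreasing and, by Lemma \ref{L:uc}, tend to $0$ as $s\to0$. Choose positive numbers $1=s_0>s_1>\cdots$ with
$$
s_{k+1}\le s_k/4\quad\text{and}\quad\omega_j(s_{k+1})\le s_k\ \text{ for all }j\le k .
$$
Define $\varphi\colon[0,\infty)\to[0,1]$ by
$$
\varphi(s)=\frac14\sum_{k=0}^\infty\Big(\frac34\Big)^k\min\Big\{1,\frac s{s_k}\Big\}.
$$
This function is continuous, nondecreasing and concave, and it vanishes only at $0$. In $\varphi(s_m)$ the summands with $k\ge m$ contribute $(3/4)^m$, and the others at most $\frac14(3/4)^m\sum_{l\ge1}3^{-l}$. Thus
$$
(3/4)^m\le\varphi(s_m)\le\tfrac98\,(3/4)^m .
$$
If $s_{m+1}<s\le s_m$ with $m\ge j+1$, we conclude
$$
\varphi(\omega_j(s))\le\varphi(s_{m-1})\le\tfrac98\,(3/4)^{m-1}=2\,(3/4)^{m+1}\le2\varphi(s).
$$
If $s>s_{j+1}$, then $\varphi(\omega_j(s))\le1\le(4/3)^{j+1}\varphi(s)$. Hence
\begin{equation}\label{e:doub}
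\varphi(\omega_j(s))\le\max\{2,(4/3)^{j+1}\}\cdot\varphi(s)\qquad\text{for all }s\ge0 .
\end{equation}

(2) Put $d=\varphi\circ\varrho$. This is a symmetric natural predicate vanishing precisely on the diagonal. To prove the triangle inequality, let $r=\varrho(a,b)$ and $s=\varrho(b,c)$. By symmetry we can assume $r\ge s$. Concavity and \eqref{e:doub} for $j=0$ give
$$
d(a,c)\le\varphi(r+\omega(s))\le\varphi(r)+\varphi(s+\omega(s))-\varphi(s)\le\varphi(r)+\varphi(s).
$$
For $j\ge1$, \eqref{e:doub} says that $\sigma_j$ is Lipschitz.

(3) By (P2) and (P3) we have $d(f_\cf,g_\cf)=\inf_{J\in\cf}\sup_{i\in J}d(f_i,g_i)$. So the uniformity of $d$ satisfies \eqref{e:null}.
\end{proof}

We fix such a metric $d$. Lemma \ref{L:uc} applies to it in place of $\varrho$. Although no finiteness of $G$ has been assumed, it holds approximately for copowers:

\begin{lemma}\label{L:fin}
Every $t\colon G\to X\cdot G$ is a limit in $U(X\cdot G)$ of morphisms which factorize through finite subcopowers. Hence $t_A$ is a limit of finitary operations, uniformly in its argument and in $A$.
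\end{lemma}

\begin{proof}
We can assume that $X$ has an element $x_0$. For finite $S\subseteq X$ containing $x_0$, let $r_S$ be the endomorphism of $X\cdot G$ given by the map fixing $S$ and sending all other elements to $x_0$. It factorizes through $\iota_S$. On each summand the net $(r_S)$ eventually agrees with the identity. By Corollary \ref{C:unif} it converges to the identity, and $r_St$ converges to $t$. The second statement follows from (P1).
\end{proof}

\begin{nota}\label{N:H}
Let $\Pi$ be a set of natural predicates containing $d$. Consider the signature whose $n$-ary operation symbols are the morphisms $G\to n\cdot G$ and whose predicates are the members of $\Pi$. Every object $A$ yields a metric structure $H_\Pi A$ on $UA$. Let $T_\Pi$ be the set of all implications satisfied by all of these structures. By Lemma \ref{L:uc} it is a theory. We obtain a functor
$$
H_\Pi\colon\ck\to\Mod T_\Pi ,
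$$
which is faithful by Definition \ref{D:gen}(2). If $\ck$ satisfies (S), its values lie in $\CMod T_\Pi$ by Theorems \ref{T:unif} and \ref{T:metric}. When $\Pi$ consists of all natural predicates, we write $H$ and $T_G$.
\end{nota}

\begin{prop}\label{P:full}
The functor $H$ is full and preserves limits.
\end{prop}

\begin{proof}
It preserves products by (P2), and equalizers by (P1), since these lie in $\cm$.

Let $h\colon HA\to HB$ be a homomorphism and put $X=UA$. Let $c\colon X\cdot G\to A$ be the canonical morphism, and let $f\colon X\cdot G\to B$ have the components $h(x)$. For finite $S\subseteq X$ factorize $c\,\iota_S=m_Se_S$ through $Z_S$. Since $h$ increases no natural predicate, Lemma \ref{L:ury} gives $\ker(c\,\iota_S)\le\ker(f\iota_S)$. So $f\iota_S=f_Se_S$ for a unique $f_S$.

The objects $Z_S$ form a directed diagram with the cocones $(m_S)$ and $(f_S)$. Passing to colimits we get $c=me$ and $f=f'e$, where $e=\colim e_S\in\ce$ and $m=\colim m_S\in\cm$. As $c\in\ce$, the morphism $m$ is invertible. Then $k=f'm^{-1}$ fulfils $kc=f$, which means $Hk=h$.
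\end{proof}

The next proof is a real-valued form of the classical method of diagrams.

\begin{prop}\label{P:onto}
Every model $B$ of $T_\Pi$ has an embedding $j\colon B\to H_\Pi A$, for some $A\in\ck$, such that

{\rm(1)} $j$ has dense image if $G$ is approximately projective;

{\rm(2)} $j$ is surjective if $G$ is projective and abstractly finite.
\end{prop}

\begin{proof}
Let $X$ be the underlying set of $B$, regarded as a set of variables. For an atomic formula $\beta$ over $X$ let $\beta^B$ be its value in $B$ under the identity valuation. We have $\beta^B\le1$, since $\vdash\beta\le1$ lies in $T_\Pi$. A morphism $f\colon X\cdot G\to C$ is a valuation in $H_\Pi C$, and we write $\beta(f)$ for the corresponding value. By Remark \ref{R:pred} these values obey (P1)--(P3).

Let $\Gamma$ range over the finite sets of inequalities $\alpha<\delta$ with $\alpha^B<\delta$. Let $z_\Gamma$ be the meet of all $z\in L(X\cdot G)$ fulfilling $\Gamma$. By Lemma \ref{L:ker}(2), (P1) and (P2),
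\begin{equation}\label{e:sup}
\beta(z_\Gamma)=\sup\{\beta(f);\ f\colon X\cdot G\to C\text{ fulfils }\Gamma,\ C\in\ck\}.
\end{equation}
Consider the implication $\Gamma\vdash\beta\le\beta(z_\Gamma)$ over a finite subset of $X$ containing its variables, chosen nonempty if $X$ is nonempty. Every valuation of that subset extends to $X$. So the implication lies in $T_\Pi$ by \eqref{e:sup}, and therefore $\beta^B\le\beta(z_\Gamma)$. On the other hand, for $\delta>\beta^B$ and $\Gamma=\{\beta<\delta\}$ we have $\beta(z_\Gamma)\le\delta$.

The elements $z_\Gamma$ form a directed set. Let $z\colon X\cdot G\to A$ be its join. By Lemma \ref{L:ker}(3) and (P3),
$$
\beta(z)=\inf_\Gamma\beta(z_\Gamma)=\beta^B\qquad\text{for all atomic }\beta .
$$
Thus the map $j\colon X\to UA$ given by the components of $z$ preserves all predicates. Taking $\beta=d(\sigma(x),y)$ with $y=\sigma_B(x)$, we see that it preserves the operations. So $j$ is an embedding.

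Being closed under the operations, the image of $j$ contains $zt$ whenever $t\colon G\to X\cdot G$ factorizes through a finite subcopower. Since $z\in\ce$, statement (2) follows, and (1) follows using Lemma \ref{L:fin}.
\end{proof}

\section{Quasivarieties as Ordinary Categories}\label{sec5}

We are ready to prove the main result. Recall Definitions \ref{D:cond} and \ref{D:gen}.

\begin{theorem}\label{T:main}
A category is equivalent to

{\rm(A)} a continuous quasivariety of metric structures iff it is locally presentable, satisfies {\rm(D)}, and has an abstractly finite, projective metrizing generator;

{\rm(B)} a continuous quasivariety of complete metric structures iff it is locally presentable, satisfies {\rm(D)} and {\rm(S)}, and has an approximately projective metrizing generator;

{\rm(C)} a continuous limit class iff it is locally presentable, satisfies {\rm(D)} and {\rm(S)}, and has an approximately finite metrizing generator.

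In each case the equivalence can be chosen so that the hom-functor of the given generator becomes the underlying-set functor.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} The functor $H$ is fully faithful and preserves limits (Notation \ref{N:H} and Proposition \ref{P:full}).

In case (A), it is an equivalence $\ck\simeq\Mod T_G$ by Proposition \ref{P:onto}(2).

In case (B), its values lie in $\CMod T_G$. An embedding of a complete model with dense image is invertible. So $H$ is an equivalence $\ck\simeq\CMod T_G$ by Proposition \ref{P:onto}(1).

In case (C), its values again lie in $\CMod T_G$. It takes a directed colimit to a cocone satisfying (C1), by approximate finiteness, and (C2), by (P3). So it preserves directed colimits. The closure of its image under isomorphisms is thus a continuous limit class.

\emph{Necessity.} Conditions (D) and (S), as well as the closure of embeddings under directed colimits, were proved in Proposition \ref{P:nec}. In all cases $\cm$ is the class of embeddings and $G$ is free on one generator. By Corollary \ref{C:unif}(3), density in $UA$ has its usual metric meaning.

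In cases (A) and (B), Remark \ref{R:lp} shows that the category is locally presentable and $G=F1$ is countably presentable. Let $\ce$ be the class of surjective homomorphisms in case (A), and of homomorphisms with dense image in case (B). Factorizations are given by the image and by its closure, respectively. Then $G$ is a metrizing generator which is projective, respectively approximately projective. In case (A) it is abstractly finite by (C1), applied to the directed colimit of the finite subcopowers of $X\cdot G$.

In case (C), the class is reflective in $\CMod T$ and locally presentable by \cite[Thms.~2.48 and 1.39]{AR}. The reflection $G$ of $F1$ represents the underlying-set functor. So it is countably presentable, and it is approximately finite by (C1). Embeddings between members of the class are closed under composition, pullbacks and intersections, and they include all equalizers. Hence they form the right-hand part of a proper factorization system: a morphism is factorized through the least substructure which lies in the class and contains its image. Surjections lie in $\ce$, so $G$ is a metrizing generator.
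\end{proof}

\begin{remark}
(1) The metric itself is not determined by the category: multiplying all distances by $2$ is an automorphism of $\Met$.

(2) Predicates cannot be omitted. The one-point structures with one nullary predicate form a continuous quasivariety with infinitely many non-isomorphic subterminal objects. A continuous quasivariety of metric algebras has at most two.
\end{remark}

The requirement of \cite{MPP16} that operations be nonexpanding can also be expressed without an enrichment. Call $z\in L(2\cdot G)$ \emph{compatible} if for every object $A$ the relation $\{(a,b);\ z\le\ker(a,b)\}$ on $UA$ is closed under all finitary operations $t_A$.

\begin{defi}
A metrizing generator $G$ is \emph{tolerant} if there is a set $C\subseteq L(2\cdot G)$ of compatible elements, containing the codiagonal, such that each $v\in C$ is a directed join of elements $u\in C$ with $u\ll v$.
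\end{defi}

\begin{theorem}\label{T:nonexp}
In each of the cases {\rm(A)}, {\rm(B)}, {\rm(C)}, a presentation in which all operations are nonexpanding with respect to the maximum metric exists iff the generator can, moreover, be chosen tolerant.
\end{theorem}

\begin{proof}
(1) Let the operations be nonexpanding, and let $G$ be as in the proof of necessity above. Let $z_\var$ be the meet of the kernels of all pairs of distance at most $\var$. Then $z_\var\le\ker(a,b)$ iff $d(a,b)\le\var$. Thus $z_\var$ is compatible, $z_0=\nabla$, and $z_\var=\bigvee_{\var'>\var}z_{\var'}$. By Lemma \ref{L:ker}(3) and (C2) we have $z_{\var'}\ll z_\var$ for $\var'>\var$. So we can put $C=\{z_\var;\ \var\ge0\}$.

(2) Let $G$ be tolerant. Given $u\ll v$ with $v\in C$, choose $u\ll w\ll v$, and then $w'\in C$ with $w\le w'\ll v$. This shows that we can interpolate within $C$. Hence in Lemma \ref{L:rho} we can take all $u_k$ in $C$, and construct each $p_k$ from elements $w_r\in C$. If $p_k(a_i,b_i)<r$ for all $i$, compatibility of $w_r$ gives $p_k(\sigma_A(a),\sigma_A(b))\le r$. Therefore
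$$
p_k(\sigma_A(a),\sigma_A(b))\le\max_ip_k(a_i,b_i)\qquad\text{for all }\sigma\colon G\to n\cdot G .
$$
This inequality is inherited by $q$, by $\varrho$, and by $d=\varphi\circ\varrho$. So $T_G$ contains the implications stating that all operations are nonexpanding.
\end{proof}

This additional condition is a genuine restriction:

\begin{example}\label{E:mon}
The continuous quasivariety $\Mon(\Met)$ is not equivalent, as an ordinary category, to any $\Mod T$ with nonexpanding operations.

Suppose it is, and let the monoid $G$ correspond to $F1$. Regular epimorphisms of $\Mod T$ are surjective, so $G$ is regularly projective. Let $G^*$ be the monoid of words over $G$, where words of equal length have the addition metric and all other distances are $\infty$. The multiplication map $G^*\to G$ is a morphism having a nonexpanding section. So it is the coequalizer of its kernel pair, and therefore it splits in $\Mon(\Met)$. Composing the splitting with the length of words, we get a morphism $\pi\colon G\to\N$ into the discrete additive monoid with $\pi(g)>0$ for $g\ne1$. Since $G$ is a generator, such an element $g$ exists. Define morphisms
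\begin{align*}
\sigma_m&\colon G\to G, & \sigma_m(x)&=g^{m\pi(x)},\\
a_r&\colon G\to(\R,+), & a_r(x)&=r\,\pi(x).
\end{align*}
They are nonexpanding because they factorize through $\pi$.

We now apply Corollary \ref{C:unif}(3) to both categories. The sequence $a_{1/m}$ converges to $a_0$ pointwise. So $d(a_{1/m},a_0)\to0$ in the model of $T$ corresponding to $\R$. In that model each map $a\mapsto a\sigma_m$ is given by a term, so it is nonexpanding. Hence $d(a_{1/m}\sigma_m,a_0\sigma_m)\to0$. Since $a_0\sigma_m=a_0$, the morphisms $a_{1/m}\sigma_m$ converge to $0$ pointwise. But $a_{1/m}\sigma_m(g)=\pi(g)^2$ for all $m$, a contradiction.
\end{example}

\section{Infinitary Varieties of Complete Metric Algebras}\label{sec6}

By an \emph{infinitary variety} we mean a category with a monadic functor to $\Set$. Its regular epimorphisms are the surjections, and its bijective morphisms are invertible. We determine which infinitary varieties are metric. First we show what monadicity implies for a continuous quasivariety.

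In $\CMod T$ the terms are dense in every free model $FX$. So an element $t\in FX$ defines operations $t_A\colon A^X\to A$ which are uniform limits of term operations, uniformly in $A$.

\begin{prop}\label{P:lim}
Let the underlying-set functor of $\CMod T$ be monadic. Then there are $\lambda\in F\N$ and numbers $\gamma_n>0$ such that in every complete model $A$
$$
\lambda_A(a_0,a_1,\dots)=\lim_na_n\quad\text{whenever}\quad d(a_n,a_{n+1})\le\gamma_n\ \text{ for all }n .
$$
Consequently, every element of a free model is the value of $\lambda$ at a sequence of terms, all homomorphisms have closed images, and injective homomorphisms are embeddings.
\end{prop}

\begin{proof}
(1) We claim that for every $\var>0$ there is $\delta>0$ with the following property: for every $\eta>0$ some $t\in F2$ fulfils, in all complete models,
\begin{equation}\label{e:trunc}
\begin{aligned}
d(t(a,b),a)&\le\var&&\text{for all }a,b,\\
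d(t(a,b),b)&\le\eta&&\text{if }d(a,b)\le\delta .
\end{aligned}
\end{equation}

Let $P_n$ be the complete model freely generated by two elements of distance at most $2^{-n}$; it exists as in Remark \ref{R:lp}(3). The morphism $F2\to P_n$ has dense image. For $w\in P_n$ write $w(a,b)$ for the image of $w$ under the homomorphism sending the generators to $a,b$.

Let $Q$ be the regular quotient of $\coprod_nP_n$ identifying, for each $n$, the second generator of $P_n$ with the first one of $P_{n+1}$. The generators form a Cauchy sequence in $Q$. Let $W$ be the disjoint union of the sets $P_n$. By monadicity the morphisms $FW\to\coprod_nP_n\to Q$ are regular epimorphisms, hence surjective. So the limit of that sequence has a preimage $\mu\in FW$. It follows that
\begin{equation}\label{e:mu}
\mu_A\big((w(a_n,a_{n+1}))_{n\in\N,\,w\in P_n}\big)=\lim_na_n
\end{equation}
for every sequence in a complete model $A$ with $d(a_n,a_{n+1})\le2^{-n}$.

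Given $\var$, choose a term of distance at most $\var/2$ from $\mu$. Its variables lie in $P_0,\dots,P_{N-1}$ for some $N$. Thus a change of the remaining arguments changes $\mu_A$ by at most $\var$. Put $\delta=2^{-N}$. Given $\eta$, choose $\theta>0$ such that a change of all arguments by at most $\theta$ changes $\mu_A$ by at most $\eta$. For each $w\in P_N$ choose $\tilde w\in F2$ whose image in $P_N$ has distance at most $\theta$ from $w$. With $x,y$ denoting the generators of $F2$, let $t$ be the value of $\mu_{F2}$ at
$$
w\mapsto\begin{cases}w(x,x)&\text{for }w\in P_n,\ n<N,\\ \tilde w&\text{for }w\in P_N,\\ w(y,y)&\text{for }w\in P_n,\ n>N.\end{cases}
$$
Comparison with \eqref{e:mu} for the constant sequence $a$ gives the first inequality in \eqref{e:trunc}. Comparison with \eqref{e:mu} for the sequence with $a_n=a$ for $n\le N$ and $a_n=b$ for $n>N$ gives the second one.

(2) We now force sequences to be Cauchy, as is done with explicit terms in \cite{HNN} and \cite{AMS}. Let $\delta_n\le2^{-n}$ be given by (1) for $\var=2^{-n}$, and let $t_n$ be the corresponding element for $\eta=\delta_{n+1}/2$. In $F\N$, with generators $x_n$, put
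$$
\lambda_0=x_0\quad\text{and}\quad\lambda_{n+1}=t_n(\lambda_n,x_{n+1}).
$$
Then $d(\lambda_n,\lambda_{n+1})\le2^{-n}$, so $\lambda=\lim\lambda_n$ exists. Put $\gamma_n=\delta_n/2$, and let $d(a_n,a_{n+1})\le\gamma_n$ for all $n$. We get $d(\lambda_n(a),a_n)\le\gamma_n$ by induction: this inequality implies $d(\lambda_n(a),a_{n+1})\le\delta_n$, hence $d(\lambda_{n+1}(a),a_{n+1})\le\gamma_{n+1}$. Thus $\lambda_A(a)=\lim a_n$.

(3) Every convergent sequence has a subsequence whose limit is computed by $\lambda$. This proves the statement about free models. Images of homomorphisms are closed under $\lambda$, so they are closed. An injective homomorphism is thus a bijective morphism onto a closed substructure, and such a morphism is invertible.
\end{proof}

\begin{theorem}\label{T:var}
For an infinitary variety $\cv$ the following conditions are equivalent.

{\rm(1)} $\cv$ is equivalent over $\Set$ to a continuous quasivariety of complete metric algebras.

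{\rm(2)} $\cv$ is equivalent over $\Set$ to a continuous quasivariety of complete metric structures.

{\rm(3)} The free algebra $G$ on one generator is countably presentable, $\cv$ satisfies {\rm(D)} and {\rm(S)}, and directed colimits of monomorphisms are monic.
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial. For (2)$\Rightarrow$(3) use Remark \ref{R:lp} and Proposition \ref{P:nec}, noting that monomorphisms are embeddings by Proposition \ref{P:lim}.

(3)$\Rightarrow$(1). The category $\cv$ is cocomplete and has the countably presentable strong generator $G$, so it is locally presentable. With respect to the factorization into surjective and injective morphisms, $G$ is a projective metrizing generator. Take $\Pi=\{d\}$ in Notation \ref{N:H}. The faithful functor $H_\Pi\colon\cv\to\CMod T_\Pi$ is essentially surjective by Proposition \ref{P:onto}(1). A homomorphism $H_\Pi A\to H_\Pi B$ is continuous and preserves the finitary operations. By Lemma \ref{L:fin} it preserves $t_A$ for every $t\colon G\to X\cdot G$. By monadicity it is a morphism of $\cv$. So $H_\Pi$ is full.
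\end{proof}

\begin{remark}
A hom-functor $\ck(G,-)$ is monadic iff $\ck$ is Barr-exact and $G$ is a regularly projective regular generator with copowers \cite{V}. Lawvere's theorem adds abstract finiteness of $G$, and yields the finitary varieties. Adding instead condition (3) yields precisely the monadic continuous quasivarieties of complete metric algebras. By Proposition \ref{P:lim}, all their operations are generated by the finitary ones and a single operation of countable arity.
\end{remark}

\begin{example}
Unital $C^*$-algebras are monadic over $\Set$ via the closed unit ball, see \cite{PR}. They form a continuous limit class (Examples \ref{E:basic}), and their monomorphisms are isometric. So they fulfil condition (3). By Corollary \ref{C:unif}, the norm uniformity of the unit ball of $A$ is the canonical uniformity of $\ck(G,A)$. In this sense the norm topology, and its completeness, are exactness properties of the ordinary category of $C^*$-algebras.
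\end{example}

\begin{thebibliography}{99}

\bibitem{AMS} M. Abbadini, V. Marra and L. Spada, An equational axiomatisation of metrically complete lattice-ordered groups, arXiv:2611.41311.

\bibitem{A} J. Ad\'amek, Which categories are varieties of quantitative algebras?, arXiv:2402.14662.

\bibitem{ALR} J. Ad\'amek, F. W. Lawvere and J. Rosick\'y, Continuous categories revisited, \emph{Theory Appl. Categ.} 11 (2003), 252--282.

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and Accessible Categories}, Cambridge University Press, 1994.

\bibitem{AR2} J. Ad\'amek and J. Rosick\'y, Approximate injectivity and smallness in metric-enriched categories, \emph{J. Pure Appl. Algebra} 226 (2022).

\bibitem{AH} J.-M. Albert and B. Hart, Metric logical categories and conceptual completeness for first order continuous logic, arXiv:1607.03068.

\bibitem{B} I. Ben Yaacov, Uncountable dense categoricity in cats, \emph{J. Symbolic Logic} 70 (2005), 829--860.

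\bibitem{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, Model theory for metric structures, in: \emph{Model Theory with Applications to Algebra and Analysis}, Vol.~2, Cambridge University Press, 2008, 315--427.

\bibitem{G} G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove and D. S. Scott, \emph{Continuous Lattices and Domains}, Cambridge University Press, 2003.

\bibitem{GK} I. Goldbring and H. J. Keisler, Continuous sentences preserved under reduced products, arXiv:1905.10673.

\bibitem{H} W. Hino, Continuous varieties of metric and quantitative algebras, arXiv:1703.03535.

\bibitem{HNN} D. Hofmann, R. Neves and P. Nora, Generating the algebraic theory of $C(X)$: the case of partially ordered compact spaces, \emph{Theory Appl. Categ.} 33 (2018), 276--295.

\bibitem{I} J. Isbell, Generating the algebraic theory of $C(X)$, \emph{Algebra Universalis} 15 (1982), 153--155.

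\bibitem{KT} M. Kamsma and G. Tendas, The compactness theorem for enriched logic, arXiv:2610.23278.

\bibitem{K} H. J. Keisler, Model theory for real-valued structures, arXiv:2005.11851.

\bibitem{L} F. W. Lawvere, \emph{Functorial Semantics of Algebraic Theories}, Ph.D. thesis, Columbia University, 1963.

\bibitem{M} M. Makkai, Stone duality for first order logic, \emph{Adv. Math.} 65 (1987), 97--170.

\bibitem{MPP16} R. Mardare, P. Panangaden and G. Plotkin, Quantitative algebraic reasoning, \emph{Proc. LICS 2016}, 700--709.

\bibitem{MPP17} R. Mardare, P. Panangaden and G. Plotkin, On the axiomatizability of quantitative algebras, \emph{Proc. LICS 2017}; arXiv:1804.01682.

\bibitem{MR} V. Marra and L. Reggio, Stone duality above dimension zero: axiomatising the algebraic theory of $C(X)$, \emph{Adv. Math.} 307 (2017), 253--287.

\bibitem{PR} J. W. Pelletier and J. Rosick\'y, On the equational theory of $C^*$-algebras, \emph{Algebra Universalis} 30 (1993), 275--284.

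\bibitem{ST} G. Saadia and U. Tarantino, Categorified convergence: dropping the `ultra' from `virtual ultracategories', arXiv:2611.08124.

\bibitem{V} E. M. Vitale, On the characterization of monadic categories over Set, \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 35 (1994), 351--358.

\bibitem{W} N. Weaver, Quasi-varieties of metric algebras, \emph{Algebra Universalis} 33 (1995), 1--9.

\end{thebibliography}

\end{document}
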